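\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lame}{\lambda^{\rm e}}
\newcommand{\lamm}{\lambda^{\rm m}}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\begin{document}

\title[Compactness, property $(P)$, and Green potentials]
{Compactness on Hartogs domains,\\ property $(P)$, and Green potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ and Fu proved that the $\dbar$-Neumann operator of a smoothly bounded
pseudoconvex Hartogs domain in $\C^2$ is compact exactly when the boundary
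has property $(P)$. We give a short proof.

The central step compares the ground state energies of magnetic and
non-magnetic Schr\"odinger operators. We derive it from one bound for Green
potentials and Dirichlet's approximation theorem. The comparison holds for
H\"older continuous subharmonic weights, whereas the original argument
needed a H\"older continuous Laplacian. The passage to property $(P)$ uses
explicit weights in place of fine potential theory.
\end{abstract}

\maketitle

\section{Introduction}

Consider a pseudoconvex domain $\Omega\Subset\C^n$ with smooth boundary, its
$\dbar$-Neumann Laplacian $\square=\dbar\dbar^*+\dbar^*\dbar$ on
$(0,1)$-forms, and the Kohn Laplacian $\square_b$ on $b\Omega$. When $\square$
has compact resolvent, the $\dbar$-Neumann problem is globally regular
\cite{KN}. The standard way to verify compactness is Catlin's property
$(P)$ \cite{Catlin}, which Sibony \cite{Sibony} developed for general
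compact sets. A compact $K\subset\C^n$ has this property if, for each $M$,
some smooth function with values in $[0,1]$ has complex Hessian at least $M$
in a neighborhood of $K$. See \cite{FS01} for a survey.

In $\C^2$ an analytic disc in the boundary destroys compactness, and
Matheos \cite{Matheos} found that there are subtler obstructions. Property
$(P)$ is not necessary for compactness in general: see the recent examples
of Wang, Yuan and Zhang \cite{WYZ} in $\C^3$ and of Yuan \cite{Yuan} in
$\C^2$. It is necessary for \emph{Hartogs domains} in $\C^2$, that is, for
domains invariant under the rotations $(z,w)\mapsto(z,e^{i\theta}w)$. This is
the main result of Christ and Fu \cite[Theorem 1.1]{CF}, and our purpose is
to give it a simpler proof.

\begin{theorem}[Christ--Fu]\label{thm:main}
For a pseudoconvex Hartogs domain $\Omega\Subset\C^2$ with smooth boundary,
not necessarily complete, the following three conditions are equivalent.
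\begin{enumerate}
\item The resolvent of $\square$ is compact.
\item The resolvent of $\square_b$ is compact
\textup{(}Definition~\ref{def:compact}\textup{)}.
\item $b\Omega$ has property $(P)$.
\end{enumerate}
\end{theorem}

As in \cite{CF}, the implications $(3)\Rightarrow(1)$ and
$(1)\Rightarrow(2)$ are taken from the earlier theorems of Catlin and
Matheos, which do not involve the symmetry. We prove $(2)\Rightarrow(3)$.

Matheos \cite{Matheos} and Fu and Straube \cite{FS02} connected this question
with Schr\"odinger operators. For $\psi$ subharmonic on a disc
$D\subset\C$, let $\lamm_\psi$ and $\lame_\psi$ be the lowest Dirichlet
eigenvalues of
\[
-(\p_x+i\psi_y)^2-(\p_y-i\psi_x)^2+\Delta\psi
\qquad\text{and}\qquad -\Delta+\Delta\psi
\]
respectively. On a piece of boundary of the form $|w|=e^{-\varphi(z)}$,
compactness corresponds to $\lamm_{n\varphi}\to\infty$ and property $(P)$ to
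$\lame_{n\varphi}\to\infty$. The difficulty is to deduce the second from the
first.

\begin{theorem}\label{thm:planar}
Let $\varphi$ be subharmonic on a disc $D$. Suppose that there are
$C_0,\alpha>0$ such that the measure $\mu=\Delta\varphi/2\pi$ on $D$ satisfies
\begin{equation}\label{eq:frostman}
\mu(B(z,r))\le C_0r^\alpha\qquad\text{for all }z\in\C,\ r>0.
\end{equation}
Then, as $n\to\infty$ through the integers,
$\liminf\lamm_{n\varphi}\le\lim\lame_{n\varphi}$.
\end{theorem}

Christ and Fu obtained this for H\"older continuous $\Delta\varphi$
\cite[Theorem 1.5 and \S8]{CF}. Condition \eqref{eq:frostman} holds if
$\Delta\varphi\in L^p(D)$ for some $p>1$. It also holds if $\varphi$ itself
is subharmonic and H\"older continuous near $\overline D$. Continuity of
$\varphi$ alone is not enough, by \cite[Theorem 1.3]{CF}.

The outline of our proof of Theorem~\ref{thm:planar} is due to Christ and Fu.
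They group the magnetic field by the components of a sublevel set of a
trial function and charge each component to the Dirichlet integral. They
then choose a scale using the divergence of $\sum1/(k\log k)$, and make the
fluxes nearly integral by the pigeonhole principle. Two changes remove most
of the work.

First, we measure a component by its \emph{flux}, rather than by the maximum
of the field on it. A single bound for Green potentials then both counts
the components and controls the error made in rounding their fluxes.
Second, we use the weighted formula for $\lamm$ from \cite{FS02}. It reduces
the problem to finding a holomorphic $g$ with $|g|\approx e^{-n\varphi}$ where
the trial function is large. (Holomorphic multipliers are a familiar tool in
weighted $\dbar$-estimates; see \cite{OC}.) We therefore need no regular
level sets, no classification or filling in of components, and no gradient
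estimates for a corrected magnetic potential.

The reduction to Theorem~\ref{thm:planar} also becomes shorter. Weights are
needed only in the complex tangential direction at weakly pseudoconvex
points, and there they can be written down. This replaces the fine
topology, Sard's theorem and Sibony's fibration theorem in
\cite[\S\S9--10]{CF}. No result of \cite{CF} is used.

Section~\ref{sec:prelim} fixes notation and states the results that we
quote. Section~\ref{sec:ineq} contains two lemmas, from which
Theorem~\ref{thm:planar} is deduced in Section~\ref{sec:ground}.
Section~\ref{sec:reduction} treats the part of the boundary that is a graph
over the $z$-plane, and Section~\ref{sec:end} treats the rest.

\section{Preliminaries}\label{sec:prelim}

Unmarked norms are $L^2$ norms. The domain $\Omega$ is as in
Theorem~\ref{thm:main}. Fix a rotation invariant defining function $\rho$
with $|\rho_z|^2+|\rho_w|^2=1$ on $b\Omega$, and put
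$L=\rho_w\p_z-\rho_z\p_w$. Write $H_\beta(X)$ for the complex Hessian of a
function $\beta$ in the direction $X$. Then $H_\rho(L)\ge0$ on $b\Omega$, with
equality exactly at the weakly pseudoconvex points.

\subsection{Notions of compactness}
We understand condition (2) in the sense of \cite[(2.1)]{CF}.

\begin{definition}\label{def:compact}
The resolvent of $\square_b$ is compact if for each $\e>0$ there is $C_\e$
such that
\[
\|u\|^2\le\e\big(\|Lu\|^2+\|\bar Lu\|^2\big)+C_\e\|u\|_{-1}^2
\qquad\text{for all }u\in C^\infty(b\Omega).
\]
\end{definition}

By Rellich's lemma, this has the following consequence for sequences in
$C^\infty(b\Omega)$:
\begin{equation}\label{eq:weak}
\text{if $u_j\to0$ weakly in $L^2$ and $\|Lu_j\|+\|\bar Lu_j\|=O(1)$,
then $\|u_j\|\to0$.}
\end{equation}

\subsection{Property $(P)$}
We quote three results. The first two hold for every smoothly bounded
pseudoconvex domain in $\C^2$.
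\begin{enumerate}
\item[(A)] Property $(P)$ of the boundary implies that $\square$ has compact
resolvent (Catlin \cite[Theorem 1]{Catlin}).
\item[(B)] $\square$ has compact resolvent if and only if the estimate of
Definition~\ref{def:compact} holds (Matheos \cite{Matheos}; see also
\cite[\S4]{FS01}).
\item[(C)] A compact set has property $(P)$ if it is a countable union of
compact sets with property $(P)$ (Sibony \cite[Proposition 1.9]{Sibony}).
\end{enumerate}
We also use a standard observation.

\begin{lemma}\label{lem:tangential}
Let $K\subset b\Omega$ be compact. Suppose that for each $M$ there is a real
function $\beta$, smooth near $K$, with $|\beta|\le1$ on $K$ and
$H_\beta(L)>M$ at the weakly pseudoconvex points of $K$. Then $K$ has property
$(P)$.
\end{lemma}

\begin{proof}
By compactness, $H_{\beta+a\rho}(L)>M$ on all of $K$ when $a$ is large. On $K$
we have $H_{\rho^2}(X)=2|X\rho|^2$, which vanishes only for multiples of $L$.
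By compactness again, when $b$ is large the function
$\tilde\beta=\beta+a\rho+b\rho^2$ satisfies $H_{\tilde\beta}(X)>M$ on $K$ for
all unit vectors $X$. Since $\tilde\beta=\beta$ on $K$, the function
$(\tilde\beta+2)/4$ has values in $[0,1]$ and Hessian at least $M/4$ near $K$.
\end{proof}

\subsection{Schr\"odinger operators in $\C^1$}
The two eigenvalues are given by
\begin{equation}\label{eq:eigen}
\lame_\psi=\inf_u\frac{\|\nabla u\|^2+\int|u|^2\Delta\psi}{\|u\|^2},
\qquad
\lamm_\psi=\inf_v\frac{4\|e^\psi v_z\|^2}{\|e^\psi v\|^2},
\end{equation}
where $u$ and $v$ range over the nonzero elements of $C_0^\infty(D)$; see
\cite[\S2]{FS02}. For nonsmooth $\psi$ these formulas serve as definitions.
Mollification shows that $v$ may be any nonzero Lipschitz function with
compact support in $D$. Note that $\lame_{t\varphi}$ is nondecreasing in $t>0$.

For smooth $\psi$, replacing $v$ by $e^{-\psi}v$ gives
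$\lamm_\psi=\inf4\|(\p_z-\psi_z)v\|^2/\|v\|^2$. Integration by parts gives
\begin{equation}\label{eq:parts}
\|(\p_{\bar z}+\psi_{\bar z})v\|^2
=\|(\p_z-\psi_z)v\|^2-\tfrac12\int|v|^2\Delta\psi
\le\|(\p_z-\psi_z)v\|^2 .
\end{equation}

\section{Basic inequalities}\label{sec:ineq}

Let $D$ be the unit disc, and let $\mu$ be a positive measure on $D$
satisfying \eqref{eq:frostman}. For $m>0$ and Borel sets $E\subset D$, put
\[
\ell(m)=\max\Big(1,\log\frac1m\Big),\qquad
G_E(z)=\int_E\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big|\,d\mu(\zeta).
\]
Thus $G_E$ is a Green potential, and $\Delta G_E=-2\pi\mu|_E$ in $D$.

\begin{lemma}\label{lem:green}
There is $C_1=C_1(C_0,\alpha)$ such that, whenever $m=\mu(E)>0$,
\begin{enumerate}
\item[(a)] $0\le G_E\le C_1m\,\ell(m)$ on $D$;
\item[(b)] $1/\ell(m)\le C_1\|\nabla f\|^2$ for every real Lipschitz function
$f$ with compact support in $D$ such that $f\ge1$ on $E$.
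\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
0\le G_E(z)\le\int_E\log\frac2{|z-\zeta|}\,d\mu(\zeta)
\le\int_0^2\min(m,C_0r^\alpha)\,\frac{dr}r .
\]
Splitting the last integral at $r=\min(1,m)^{1/\alpha}$ gives (a).

Part (b) is the usual duality between energy and capacity. By Green's
identity and (a),
$\|\nabla G_E\|^2=2\pi\int_EG_E\,d\mu\le2\pi C_1m^2\ell(m)$. Hence
\[
2\pi m\le2\pi\int_Ef\,d\mu=\int_D\nabla f\cdot\nabla G_E
\le m\sqrt{2\pi C_1\ell(m)}\;\|\nabla f\| .\qedhere
\]
\end{proof}

The second lemma is purely arithmetic. Let $\|x\|_*$ be the distance from $x$
to $\Z$. Dirichlet's theorem says that for $x_1,\dots,x_M\in\R$ and a
positive integer $Q$, there is an integer $1\le n\le Q^M$ with
$\|nx_j\|_*\le1/Q$ for all $j$.

\begin{lemma}\label{lem:dirichlet}
Given $A,\e>0$ and a positive integer $q$, there is $N$ with the following
property. For any finite family of numbers $m_j>0$ with
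$\sum_j1/\ell(m_j)\le A$, there is an integer $n\in[q,N]$ such that
\[
\sum_j\|nm_j\|_*\,\ell(m_j)\le\e .
\]
\end{lemma}

\begin{proof}
Since $\|qx\|_*\le q\|x\|_*$, we may assume $q=1$. Write $\ell_j=\ell(m_j)$,
and let $M_k$ be the number of $j$ with $\ell_j\le k$. Then
\[
\sum_{k\ge1}\frac{M_k}{k^2}=\sum_j\sum_{k\ge\ell_j}\frac1{k^2}
\le\sum_j\frac2{\ell_j}\le2A .
\]
Fix $k_0\ge2$, and take $k_1$ with $\sum_{k=k_0}^{k_1}1/(4k\log k)>2A$. Then
some $k\in[k_0,k_1]$ has $M_k\le k/(4\log k)$. Dirichlet's theorem gives an
integer $1\le n\le k^{2M_k}\le e^{k/2}$ with $\|nm_j\|_*\le k^{-2}$ whenever
$\ell_j\le k$. For the other indices,
$\|nm_j\|_*\le nm_j=ne^{-\ell_j}$. Since $t^2e^{-t}$ decreases for $t\ge2$,
\[
\sum_j\|nm_j\|_*\,\ell_j
\le\frac{M_k}k+e^{k/2}\sum_{\ell_j>k}\frac{\ell_j^2e^{-\ell_j}}{\ell_j}
\le\frac1{4\log k}+Ak^2e^{-k/2}.
\]
This is at most $\e$ if $k_0$ is large in terms of $A$ and $\e$. Take
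$N=e^{k_1/2}$.
\end{proof}

\section{Ground state energies}\label{sec:ground}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
After scaling, $D$ is the unit disc. We may assume that
$\lambda=\lim\lame_{n\varphi}$ is finite. Fix $0<\e<1/6$ and a positive
integer $q$. It suffices to find an integer $n\ge q$ with
\begin{equation}\label{eq:goal}
\lamm_{n\varphi}\le\frac{e^{8\e}(\lambda+\e)}{(1-6\e)^2}.
\end{equation}
Let $N$ be given by Lemma~\ref{lem:dirichlet} for the parameters
$A=C_1(\lambda+1)\e^{-2}$, $\e/C_1$ and $q$.

\smallskip\noindent\emph{The trial function.}
For every $t>0$ we have $\lame_{t\varphi}\le\lambda$. Taking the absolute
value of a near minimizer, we obtain a Lipschitz function $u\ge0$ on $\C$,
compactly supported in $D$, with
\[
\|u\|=\e^{-1},\qquad
\|\nabla u\|^2+2\pi t\int u^2\,d\mu\le(\lambda+\e)\e^{-2}.
\]
The set $E_0=\{u>1\}$ has $\mu(E_0)=O(1/t)$. By Lemma~\ref{lem:green}(a) we can
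fix $t$, and with it $u$, so that $NG_{E_0}\le\e$.

\smallskip\noindent\emph{Rounding the fluxes.}
Consider the components of the open set $\{u<2\}\subset\C$. The unbounded
one, $W_\infty$, contains $\C\setminus D$. Only finitely many components meet
the compact set $\overline D\cap\{u\le1\}$. Let $W_1,\dots,W_J$ be the bounded
components for which
\[
E_j=W_j\cap\{u\le1\}\qquad\text{has}\qquad m_j=\mu(E_j)>0 .
\]
Since $u=2$ on $\p W_j$, the function equal to $2-u$ on $W_j$ and to $0$
elsewhere is Lipschitz, with compact support in $D$. It is at least $1$ on
$E_j$. So Lemma~\ref{lem:green}(b) gives
\[
\sum_{j=1}^J\frac1{\ell(m_j)}\le C_1\sum_{j=1}^J\int_{W_j}|\nabla u|^2\le A .
\]
By the choice of $N$, there are integers $n\in[q,N]$ and $a_j$ such that the
numbers $\delta_j=nm_j-a_j$ satisfy $\sum_j|\delta_j|\ell(m_j)\le\e/C_1$.
By Lemma~\ref{lem:green}(a), the function
\[
R=nG_{E_0}+\sum_{j=1}^J\frac{\delta_j}{m_j}\,G_{E_j}
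\qquad\text{satisfies}\qquad|R|\le2\e .
\]

\smallskip\noindent\emph{The holomorphic multiplier.}
Put $h=n\varphi+R$. The measure
$\nu=\Delta h/2\pi=n\mu-n\mu|_{E_0}-\sum_j(\delta_j/m_j)\mu|_{E_j}$ is carried
by $E_1\cup\dots\cup E_J\cup(W_\infty\cap\{u\le1\})$, and $\nu(E_j)=a_j$. In
particular $h$ is harmonic on $U=\{u>2\}$.

Let $\gamma$ be a smooth closed curve in $U$. It misses the connected sets
$W_j$ and $W_\infty$, so its winding number $\ind_\gamma$ is constant on each
$W_j$ and zero on $W_\infty$. Now $h-\int\log|z-\zeta|\,d\nu(\zeta)$ is
harmonic in the disc $D$. Hence the harmonic conjugate of $h$ increases
along $\gamma$ by
\[
2\pi\int\ind_\gamma\,d\nu=2\pi\sum_{j=1}^Ja_j\ind_\gamma(W_j)\in2\pi\Z .
\]
So there is a single-valued holomorphic function $g$ on $U$ with
$|g|=e^{-h}$, that is, $e^{n\varphi}|g|=e^{-R}$.

\smallskip\noindent\emph{Conclusion.}
The function $f=\max(u-3,0)$ has compact support in $U$. It satisfies
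$\|\nabla f\|\le\|\nabla u\|$ and
$\|f\|\ge\|u\|-3\sqrt\pi\ge(1-6\e)\e^{-1}$. Take $v=f\bar g$ in
\eqref{eq:eigen}. Since $v_z=f_z\bar g$ and $4|f_z|^2=|\nabla f|^2$,
\[
\lamm_{n\varphi}\le\frac{\|e^{-R}\nabla f\|^2}{\|e^{-R}f\|^2}
\le e^{8\e}\,\frac{\|\nabla u\|^2}{\|f\|^2},
\]
which gives \eqref{eq:goal}.
\end{proof}

\section{Reduction to a problem in $\C^1$}\label{sec:reduction}

Let $(z_0,w_0)\in b\Omega$ be a point where $\rho_w\ne0$. By rotation
invariance, $w_0\ne0$ and $\p\rho/\p|w|\ne0$ there. The implicit function
theorem gives a disc $D$ about $z_0$, a function
$\varphi\in C^\infty(\overline D)$, a sign $s=\pm1$, and a rotation invariant
neighborhood of $(z_0,w_0)$ in which $\Omega$ is defined by
\[
s\log|w|+\varphi(z)<0,\qquad z\in D .
\]
Let $\Sigma$ be the part of $b\Omega$ in this neighborhood. It has coordinates
$(z,\theta)$, where $w^s=e^{-\varphi(z)+i\theta}$. In these coordinates $L$ is
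a multiple of
\[
L'=\p_z+i\varphi_z\p_\theta ,
\]
the Levi form is a positive multiple of $\Delta\varphi$, and surface measure is
a positive multiple of $dx\,dy\,d\theta$. After shrinking $D$, all three
factors are bounded above and below in modulus. In particular $\varphi$ is
subharmonic, and the weakly pseudoconvex points of $\Sigma$ are those where
$\Delta\varphi=0$.

For complete Hartogs domains that are strictly pseudoconvex at $w=0$, the
next result goes back to \cite{Matheos} and \cite{FS02}. Resolvents are also
used to produce weights in \cite{Yuan}.

\begin{proposition}\label{prop:reduction}
\textup{(a)} If $\square_b$ has compact resolvent, then
$\lamm_{n\varphi}\to\infty$.

\textup{(b)} If $\lame_{n\varphi}\to\infty$, then every compact
$K\subset\Sigma$ has property $(P)$.
\end{proposition}

\begin{proof}
(a) Otherwise, for infinitely many $n$ there are $v_n\in C_0^\infty(D)$ with
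$\|v_n\|=1$ and $\|(\p_z-n\varphi_z)v_n\|\le C$. Put $u_n=v_n(z)e^{in\theta}$
on $\Sigma$ and $u_n=0$ on the rest of $b\Omega$. Then
\[
L'u_n=e^{in\theta}(\p_z-n\varphi_z)v_n,\qquad
\overline{L'}u_n=e^{in\theta}(\p_{\bar z}+n\varphi_{\bar z})v_n ,
\]
and both are bounded in $L^2$ by \eqref{eq:parts}. The $u_n$ are orthogonal
and of constant norm with respect to $dx\,dy\,d\theta$. So they tend to zero
weakly but not in norm, contrary to \eqref{eq:weak}.

(b) Let $\tau_n\in C^\infty(\overline D)$ solve
\[
-\Delta\tau_n+n(\Delta\varphi)\tau_n=1\ \text{ in }D,\qquad
\tau_n=0\ \text{ on }\p D .
\]
Multiplying by $\tau_n$ and integrating gives
$\lame_{n\varphi}\|\tau_n\|^2\le\int\tau_n\le C\|\tau_n\|$. Thus
$\|\tau_n\|\to0$. The maximum principle gives $\tau_n\ge0$, so
$\Delta\tau_n\ge-1$. By the sub-mean value inequality for $\tau_n+|z|^2/4$,
\[
0\le\tau_n(z)\le\frac{\|\tau_n\|}{\sqrt\pi\,r}+\frac{r^2}8
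\qquad\text{whenever }B(z,r)\subset D .
\]
Hence $\tau_n\to0$ locally uniformly in $D$.

Given $M$, put $\beta(z,w)=-M\tau_n(z)$, with $n$ so large that $|\beta|\le1$
on $K$. At the weakly pseudoconvex points of $K$ we have $\Delta\tau_n=-1$, and
therefore $H_\beta(L)=M|\rho_w|^2/4$. Since $|\rho_w|$ is bounded below on
$K$, Lemma~\ref{lem:tangential} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

By (A) and (B), it remains to prove $(2)\Rightarrow(3)$. Assume (2), and let
\[
S_0=b\Omega\cap\{\rho_w=0\}.
\]
Each point of $b\Omega\setminus S_0$ lies in a piece $\Sigma$ as in
Section~\ref{sec:reduction}. There $\lamm_{n\varphi}\to\infty$ by
Proposition~\ref{prop:reduction}(a). Since $\Delta\varphi$ is bounded,
Theorem~\ref{thm:planar} gives $\lame_{n\varphi}\to\infty$. By
Proposition~\ref{prop:reduction}(b), $b\Omega\setminus S_0$ is therefore a
countable union of compact sets with property $(P)$. In view of (C), the
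following two lemmas complete the proof.

The first is a boundary version of Catlin's observation that discs obstruct
compactness; see \cite[Proposition 9]{FS01}.

\begin{lemma}\label{lem:disc}
$b\Omega$ contains no set $\{z_0\}\times V$ with $V\subset\C$ open and
nonempty.
\end{lemma}

\begin{proof}
On such a set $\rho_w=0$, so $\rho_z\ne0$. Write $z-z_0=x+iy$, and fix a point
of the set at which, say, $\rho_y\ne0$. Near that point $(x,w)$ are
coordinates on $b\Omega$, and $\{z_0\}\times V$ is given by $x=0$. Thus
$Lx=\rho_w/2=O(|x|)$.

Take nonzero real cutoff functions $\eta(x)$ and $\chi(w)$ supported in this
chart, and put $u_j=\sqrt j\,\eta(jx)\chi(w)$. These functions are supported
where $|x|\le C/j$, and there $|\bar Lu_j|=|Lu_j|\le C\sqrt j$. So
$\|Lu_j\|+\|\bar Lu_j\|$ is bounded. Also $\|u_j\|\approx1$ and $u_j\to0$
weakly. This contradicts \eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem:vertical}
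$S_0$ has property $(P)$.
\end{lemma}

\begin{proof}
Fix $M>0$ and a point $z_0$ in the projection of $b\Omega$ to the $z$-plane.
By Lemma~\ref{lem:disc} and rotation invariance, the compact set
$T=\{|w|^2:(z_0,w)\in b\Omega\}$ contains no interval. Choose
$t_0<\dots<t_J$ in $\R\setminus T$ with $T\subset(t_0,t_J)$ and
$t_{i+1}-t_i<1/M$. Define
\[
\beta_{z_0}(w)=M(|w|^2-t_i)\qquad\text{for }t_i<|w|^2<t_{i+1}.
\]
This function is smooth, takes values in $[0,1]$, and has
$\p_w\p_{\bar w}\beta_{z_0}=M$. Its domain is an open set containing the fiber
of $b\Omega$ over $z_0$, and hence the fibers over all nearby $z$.

With a finite partition of unity $\{\chi_k(z)\}$ subordinate to such
neighborhoods, put $\beta=\sum_k\chi_k(z)\beta_{z_k}(w)$. Near $b\Omega$ this
function is smooth, $0\le\beta\le1$, and $\beta_{w\bar w}=M$. On $S_0$ we have
$L=-\rho_z\p_w$ with $|\rho_z|=1$, so $H_\beta(L)=M$. Apply
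Lemma~\ref{lem:tangential}.
\end{proof}

\begin{remark}
The equivalence of (1) and (3) does not depend on (B). Condition (2) was used
only in Lemma~\ref{lem:disc} and Proposition~\ref{prop:reduction}(a). Under
(1), the former is contained in \cite[Proposition 9]{FS01}. For the latter,
take $v_n$ as in its proof, and put $r=s\log|w|+\varphi(z)$. Let $\chi$ be a
cutoff function with small support, equal to $1$ near $0$. The forms
\[
\omega_n=\sqrt n\,\chi(r)\,v_n(z)\,e^{n\varphi}w^{sn}\,
(r_w\,d\bar z-r_z\,d\bar w),
\]
extended by zero to $\Omega$, are mutually orthogonal and lie in the domain
of $\dbar^*$. On their support,
$|\omega_n|\approx\sqrt n\,|\chi(r)|e^{nr}|v_n|$ and
\[
|\dbar\omega_n|+|\dbar^*\omega_n|\le C\sqrt n\,e^{nr}
\big(|v_n|+|(\p_z-n\varphi_z)v_n|+|(\p_{\bar z}+n\varphi_{\bar z})v_n|\big).
\]
Integrating over $r<0$ and using \eqref{eq:parts}, we get
$\|\omega_n\|\approx1$ and $\|\dbar\omega_n\|+\|\dbar^*\omega_n\|=O(1)$. This
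is incompatible with (1).
\end{remark}

\begin{thebibliography}{99}
\bibitem{Matheos}
P.~Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for
which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

\end{document}
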